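\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Spaces of equivariant symplectic embeddings\\ in complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weak homotopy type of the space of $\T^{n-1}$-equivariant
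symplectic embeddings of a $2n$-ball of any radius into any compact
$2n$-manifold with an effective Hamiltonian $\T^{n-1}$-action. The space is
empty unless two explicit conditions hold. When they hold, it is equivalent,
modulo rotations of the ball, to a space of continuous sections of the
momentum map. It can have infinitely many components in every dimension
$2n\ge6$. We then answer Pelayo's question on partially equivariant
embeddings into toric manifolds: under his hypothesis, restriction to the
fixed set is an equivalence in complexity one, and it can fail to be one in
every higher complexity.
\end{abstract}

\section{The main theorem}

Let $(M,\sigma)$ be a compact connected symplectic manifold of dimension
$2n$, and let $\B_r=\B^{2n}_r\subset\C^n$ be the closed ball of radius $r$
with the form $\sigma_0=\frac1\pi\sum dx_j\wedge dy_j$. With this
normalization a disc of radius $r$ has area $r^2$, and the rotation action
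of $\T^n=(\R/\Z)^n$ has momentum map $(|z_1|^2,\dots,|z_n|^2)$. Spaces of
embeddings carry the $C^\infty$ topology.

Most of what is known about the space $\Emb(\B_r,M)$ of symplectic
embeddings concerns dimension four. McDuff \cite{M} proved that it is
connected for rational and ruled surfaces. Lalonde--Pinsonnault \cite{LP} and
Anjos--Lalonde--Pinsonnault \cite{ALP} found its rational homotopy type for
$S^2$-bundles over $S^2$. In all dimensions, Pelayo \cite{P} showed that if
$M$ is toric, then the space of $\T^n$-equivariant embeddings is homotopy
equivalent to a finite union of $n$-tori. Once the center and the order of
the coordinates are fixed, it is empty or equivalent to $\T^n$. He proposed
extending this result to actions of $\T^{n-1}$, which are said to have
\emph{complexity one}, and he made a conjecture about subtori of any
dimension. We carry out the extension and decide the conjecture.

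For circle actions on four-manifolds, the existence and uniqueness of
equivariant blow-ups are treated by Karshon \cite{K} and Karshon--Kessler
\cite{KK}. Path-connectedness of the space of equivariant balls in that
dimension is the subject of work of Chakravarthy, Chiang, Kessler and
Pinsonnault, presented in \cite{Ke}. Related work deals with equivariant
symplectomorphism groups \cite{CP}, equivariant capacities \cite{FPP} and
finite symmetry groups \cite{AH}. Our main tool is the Karshon--Tolman theory
of complexity one spaces \cite{KT1}.

Let a torus $T$ of dimension $n-1$ act effectively on $M$ with momentum map
$\mu\colon M\to\mathfrak t^*$, and put $M_\alpha=\mu^{-1}(\alpha)/T$. Fix a
component $F$ of the fixed set, which is a point or a surface, and normalize
$\mu(F)=0$. Identify the isotropy representation along $F$ with $\C^n$, with
weights $\eta_1,\dots,\eta_n$ and momentum map $\mu_0(z)=\sum|z_j|^2\eta_j$.
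Then $T\subset\T^n$ is the kernel of a primitive character $\xi\in\Z^n$. We
choose its sign so that $d:=\sum\xi_j\ge0$. We study
\[
 \E=\{\,f\in\Emb(\B_r,M)\mid f\text{ is $T$-equivariant and }f(0)\in F\,\},
\]
on which $\T^n$ acts freely by rotations of the ball.

Let $\Delta=\mu_0(\B_r)$ be the convex hull of $0$ and the points
$r^2\eta_j$. For $\alpha\in\Delta$, the set
\[
 I_\alpha=\{x\in\R^n_{\ge0}\mid \textstyle\sum x_j\eta_j=\alpha\}
\]
is a point, a segment or a ray, which we direct by $\xi$. Its initial point
is its only point with $x_j=0$ for some $j$ such that $\xi_j>0$. The
$z\in\C^n$ for which $(|z_j|^2)_j$ is this initial point form a single
$T$-orbit $o(\alpha)\subset\B_r$. Let $H_\alpha\subset T$ be its stabilizer.
Finally put
\[
 \Delta'=\{\alpha\in\Delta\mid\mu_0^{-1}(\alpha)\subset\B_r\}
 =\mu_0\bigl(\{z\in\B_r\mid z_j=0\text{ for some $j$ with }\xi_j<0\}\bigr).
\]
This set is empty if all $\xi_j\ge0$. Otherwise it is compact and
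star-shaped about $0$.

\begin{definition}
Let $\Gamma$ be the space of continuous maps $s\colon\Delta\to M/T$ such
that $s(0)\in F$ and, for every $\alpha$, the orbit $s(\alpha)$ lies in
$M_\alpha$ and has stabilizer $H_\alpha$. The radius $r$ is
\emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $d\cdot\area(M_\alpha)>r^2-|o(\alpha)|^2$ for all
$\alpha\in\Delta\setminus\Delta'$.
\item[(A2)] For all $x\in\mu^{-1}(\Delta')$, the functional $\mu(x)$
vanishes on the Lie algebra of the stabilizer of $x$.
\end{enumerate}
\end{definition}

Condition (A1) says that $M_\alpha$ has more area than the corresponding
reduced space of the ball. The symplectic form enters $\Gamma$ only through
$\mu$.

\begin{theorem}\label{main}
If $r$ is not admissible, then $\E$ is empty. If $r$ is admissible, then
\[
 \E/\T^n\longrightarrow\Gamma,\qquad f\longmapsto f\circ o,
\]
is a weak homotopy equivalence. In particular, $\E$ is nonempty if and only
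if $r$ is admissible and $\Gamma$ is nonempty.

For admissible $r$, the space $\E$ itself is weakly equivalent to
$\mathrm U(2)\times\T^{n-2}$ if $\xi$ has the form $e_i-e_j$. Otherwise it
is weakly equivalent to the pull-back, under $s\mapsto s(0)$, of the
$\T^n$-bundle of equivariant unitary frames of $TM|_F$. This is
$\T^n\times\Gamma$ when $F$ is a point.
\end{theorem}

There is no restriction on the weights or the radius, and $M$ need not be
toric or K\"ahler. Pelayo's theorem is the analogous statement in complexity
zero, where each $M_\alpha$ is at most a point.

For a toric manifold and a fixed sphere $F$, the answer can be read from the
Delzant polytope $P$. Choose integral affine coordinates in which $P$ agrees
with $\R^n_{\ge0}$ near the origin, $F$ lies over the edge $[0,\ell e_n]$,
and $\mu$ consists of the first $n-1$ coordinates. Then
$\Delta=\{\alpha\ge0\mid\sum\alpha_i\le r^2\}$. Put
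$h_i=\max\{t\mid te_i\in\mu(M)\}$. The \emph{order} of a point of $P$ is the
sum, over the facets containing it, of the absolute value of the last
coordinate of the primitive normal. Let $K_+$ (respectively $K_-$) be the set
of $\alpha\in\Delta$ such that the highest (respectively lowest) point of
$P$ over $\alpha$ has order at least $2$.

\begin{prop}\label{toric}
In this situation $\E\ne\emptyset$ if and only if
$r^2<\min(\ell,h_1,\dots,h_{n-1})$. In that case $\E/\T^n$ is weakly
homotopy equivalent to the space of continuous maps $\Delta\to S^2$ which
omit the north pole on $K_+$ and the south pole on $K_-$.
\end{prop}

\begin{example}\label{ex}
Let $n\ge3$ and write $y=x_1+\dots+x_{n-1}$. Consider the Delzant polytope
\[
 \{x\in\R^n_{\ge0}\mid y\le4,\ \ x_n\le\min(10,\ 11-y,\ 13-2y)\}.
\]
Take its upper facet over $\{1\le y\le2\}$. For $i=1,\dots,n-1$ in turn,
blow up the intersection of this facet with $\{x_i=0\}$ by a small amount.
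All upper facets still have normals with last coordinate $\pm1$.

Let $r^2=3$. Then $K_-=\emptyset$, so $\E/\T^n$ is weakly equivalent to the
space of based maps $\Delta/K_+\to S^2$. What is left of our facet lies over
a polytope $\Pi$ in the interior of $\Delta$, and $\Pi\cap K_+=\partial\Pi$.
Hence $S^{n-1}$ is a wedge summand of $\Delta/K_+$, and \emph{the iterated
loop space $\Omega^{n-1}S^2$ is a factor of the weak homotopy type of
$\E/\T^n$.}

For $n=3$ it follows that $\E$ has infinitely many path components.
Multiplying $M$ by spheres of area $4$, and $T$ by their rotations, does not
change the homotopy type of $(\Delta,K_+)$. So $\E$ can have infinitely many
components in every dimension $2n\ge6$.
\end{example}

Pelayo's conjecture concerns a subtorus of codimension $k$ acting on a toric
manifold. It predicts that, given a large enough tubular neighborhood,
restriction to the fixed set is an equivalence up to reparametrization.
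Theorem \ref{conj} shows that this is true for $k=1$ and false for every
pair $n>k\ge2$.

\section{Proof of Theorem \ref{main}}

The proof has three steps. We first enlarge small balls by means of radial
vector fields. We then realize sections by smooth embeddings which preserve
the momentum map. Finally we make these embeddings symplectic. We begin with
some notation and standard facts.

\begin{enumerate}
\item[i)] The following can be found in \cite{KT1}. The fibers of $\mu$ are
connected, $\mu$ is open as a map onto its image, and a nonempty $M_\alpha$
is a point or a closed connected oriented topological surface. An orbit over
$\alpha$ with stabilizer $H$ of dimension $h$ has a neighborhood modelled on
\[
 T\times_H(\C^{h+1}\times\mathfrak h^0),\qquad \mu=\alpha+\mu_H(z)+\nu,
\]
where $\mu_H$ is quadratic and $\nu$ lies in the annihilator
$\mathfrak h^0$. We call the orbit \emph{ordinary} if $H$ fixes a nonzero
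vector of $\C^{h+1}$, and \emph{exceptional} otherwise. Each fiber contains
finitely many exceptional orbits. At an ordinary orbit the model is a
product $W\times\C$, where $W$ is toric and $T$ acts trivially on $\C$. Thus
the ordinary orbits form a manifold with corners, with local coordinates
$(\alpha,\zeta)\in\mu(W)\times\C$, in which the stabilizer depends only on
$\alpha$. Areas of reduced spaces are computed on the ordinary part.

\item[ii)] A \emph{$\mu$-embedding} is an equivariant,
orientation-preserving smooth embedding $g$ of an invariant open subset of
$\C^n$ into $M$ with $\mu\circ g=\mu_0$. A compact family in $\E$ extends to
a family of symplectic $\mu$-embeddings of a slightly larger ball. To see
this, extend it smoothly and equivariantly, and apply Moser's method with
the radial primitive, which vanishes on $\B_r$. We use such extensions
without comment. If a $\mu$-embedding $g$ is defined near $\B_r$, then
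\begin{equation}\label{onto}
 g(\mu_0^{-1}(\alpha))=\mu^{-1}(\alpha)\qquad\text{for }\alpha\in\Delta',
\end{equation}
because the left side is open and closed in the right side.

\item[iii)] Let $\Fr\to F$ be the bundle of equivariant linear symplectic
isomorphisms $\C^n\to T_pM$. Its group is the centralizer of $T$ in
$\mathrm{Sp}(2n,\R)$. By polar decomposition this group retracts onto the
centralizer of $T$ in $\mathrm U(n)$. The latter is $\T^n$ unless two
weights coincide, that is, unless $\xi=e_i-e_j$.

\item[iv)] $D$ denotes a closed disc of any dimension $\ge0$, and families
depend continuously on $\lambda\in D$. We write $R_j$ for the Euler vector
field of the $j$-th factor of $\C^n$, and $R=\sum R_j$.
\end{enumerate}

\medskip
\emph{Step 1}: Radial vector fields.
\medskip

Let $M^\circ$ be the set of $x\in M$ such that $\mu(x)$ vanishes on the Lie
algebra of the stabilizer of $x$. Equivalently, $\mu(x)$ lies in the image
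of $d\mu_x$. Every point of $\C^n$ has the corresponding property. So
$M^\circ$ contains the images of all $\mu$-embeddings, and all the orbits
$s(\alpha)$ with $s\in\Gamma$.

\begin{lemma}\label{nec}
If $\E\ne\emptyset$, then $r$ is admissible.
\end{lemma}

\begin{proof}
Condition (A2) follows from \eqref{onto}. If $\alpha\in\Delta\setminus\Delta'$,
then $d>0$, and the reduced space of $\B_r$ at $\alpha$ is a disc or a
point, of area $(r^2-|o(\alpha)|^2)/d$. The reduced space of a slightly
larger ball has strictly larger area and embeds in $M_\alpha$. This gives
(A1).
\end{proof}

Call an invariant vector field $Y$ \emph{radial} if $d\mu(Y)=2\mu$. Near an
orbit in $M^\circ$ we have $\alpha\in\mathfrak h^0$ in the model of i), and
the Euler field of $\C^{h+1}$ plus $2(\alpha+\nu)\partial_\nu$ is radial.
Hence $M^\circ$ is open and carries radial fields locally. Radial fields can
be patched by invariant partitions of unity. The push-forward of $R$ by a
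$\mu$-embedding is radial.

Let $\iota$ be a $\mu$-embedding of a small ball with $\iota(0)\in F$, and
let $Y$ be a radial field on $M^\circ$ which equals $\iota_*R$ near
$\iota(0)$. With $\varphi^t_Y$ its flow, define
\begin{equation}\label{flow}
 g(z)=\varphi_Y^t\bigl(\iota(e^{-t}z)\bigr),\qquad t\gg0,
\end{equation}
on the set $U$ of those $z$ for which the right side exists. The value is
independent of $t$. The set $U$ is open, invariant and star-shaped, and
$g\colon U\to M$ is a $\mu$-embedding equal to $\iota$ near $0$. A point $z$
belongs to $U$ as soon as the points $g(\tau z)$, with $0\le\tau\le1$ and
$\tau z\in U$, stay in a compact subset of $M^\circ$. (For centered spaces,
the extension of a linear chart to a large domain is
\cite[Proposition 2.8]{KT2}.)

\begin{lemma}\label{rigid}
Let $r$ be admissible. Then $\mu_0^{-1}(\Delta')\subset U$. If $s\in\Gamma$,
then $s(\alpha)$ is exceptional exactly when $o(\alpha)$ is, and in that
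case $o(\alpha)\subset U$ and $g(o(\alpha))=s(\alpha)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Delta'$ is star-shaped and, by (A2),
$\mu^{-1}(\Delta')$ is a compact subset of $M^\circ$.

Put $H=H_\alpha$, and let $N$ be the component of $M^H$ containing $F$. The
path $\tau\mapsto s(\tau\alpha)$, $0\le\tau\le1$, consists of orbits fixed
by $H$, so it lies in $N/T$. The representation of $H$ on $T_xM$ is the same
for all $x\in N$. Therefore $s(\alpha)$ and $o(\alpha)$ have the same local
model. If they are exceptional, then $\dim N=2\dim(T/H)$. So $N$ is a
compact toric manifold, and $\mu$ separates its orbits. For $z\in o(\alpha)$,
the point $g(\tau z)$ lies in $N$ over $\tau^2\alpha$, hence in the orbit
$s(\tau^2\alpha)$. These orbits, for $0\le\tau\le1$, form a compact subset
of $M^\circ$.
\end{proof}

\medskip
\emph{Step 2}: From sections to $\mu$-embeddings.

\begin{lemma}\label{smooth}
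Suppose that $r$ is admissible and that $\xi$ is not of the form $e_i-e_j$.
Suppose given
\begin{itemize}
\item a family $s_\lambda\in\Gamma$, $\lambda\in D$;
\item a family $f_\lambda\in\E$, for $\lambda$ near $\partial D$, with
$f_\lambda\circ o=s_\lambda$;
\item a family $\iota_\lambda$, $\lambda\in D$, of $\mu$-embeddings of a
small ball with $\iota_\lambda(0)=s_\lambda(0)$, which agrees with
$f_\lambda$ for $\lambda$ near $\partial D$.
\end{itemize}
Then there is a family $G_\lambda$, $\lambda\in D$, of $\mu$-embeddings of a
neighborhood of $\B_r$ such that $G_\lambda=f_\lambda$ for
$\lambda\in\partial D$, and $G_\lambda\circ o$ is homotopic to $s_\lambda$
in $\Gamma$ relative to $\partial D$.
\end{lemma}

\begin{proof}
We deform $s_\lambda$ three times. Nothing will change for $\lambda$ near
$\partial D$, and all neighborhoods are uniform in $\lambda$ by compactness.

\smallskip
(a) \emph{We arrange that $s_\lambda=\iota_\lambda\circ o$ near $0$.}
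Let $\Delta^+$ be the set of $\alpha\in\Delta$ for which $I_\alpha$ is not a
point. Equivalently, some $x\in I_\alpha$ has $x_j>0$ whenever $\xi_j\ne0$.
This set is convex and open in $\Delta$. Over $\Delta^+$, the defining
monomial $w=\prod z_j^{\xi_j}$ of \cite{KT1} trivializes $\C^n/T$, with
fiber $\C$ if all $\xi_j\ge0$ and fiber $\CP^1$ otherwise. Indeed,
$\log|w|^2=\sum\xi_j\log x_j$ increases strictly from $-\infty$ to $\infty$
along $I_\alpha$, and $\arg w$ separates the $T$-orbits over an interior
point of $I_\alpha$. The section $o$ is $w=0$. If $\Delta^+\ne\Delta$, then
$\mu_0$ is proper, and sections are automatically continuous at points of
$\Delta\setminus\Delta^+$.

The stabilizer of $z$ is the kernel of $\xi$ on the torus which rotates the
vanishing coordinates of $z$. It is therefore the same for all orbits over
$\alpha\in\Delta^+$, except that it is larger at an endpoint $x$ of
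$I_\alpha$ with $\sum_{x_j=0}|\xi_j|\ge2$. If this happens at both
endpoints, the two larger groups are different. Let $L_0$ and $L_\infty$ be
the sets of $\alpha\in\Delta^+$ for which it happens at the initial and at
the terminal point, respectively. Then a section has the stabilizers
$H_\alpha$ if and only if
\begin{equation}\label{iso}
 w=0\ \text{ on }L_0,\qquad w\ne\infty\ \text{ on }L_\infty .
\end{equation}
For small $\delta>0$ put
\[
 c=\delta\sum_{\xi_j>0}\xi_j\eta_j=\delta\sum_{\xi_j<0}|\xi_j|\eta_j\in\Delta^+ .
\]
The second expression shows that $L_0$ is empty or star-shaped about $c$.
The first shows the same for $L_\infty$.

Near $0$, the section $\iota_\lambda^{-1}\circ s_\lambda$ is given by a
function $w_\lambda$ satisfying \eqref{iso}. We claim that $w_\lambda(c)=0$.
If all $\xi_j\ge0$, then $c=0$, and the claim follows from
$\iota_\lambda(0)=s_\lambda(0)$. Otherwise $d\ge0$ and $\xi\ne e_i-e_j$ give
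$\sum_{\xi_j>0}\xi_j\ge2$, so $c\in L_0$.

Take a cut-off function $\chi$ with small support which equals $1$ near $0$,
and consider
\[
 \alpha\longmapsto w_\lambda\bigl((1-\tau\chi(\alpha))\,\alpha+\tau\chi(\alpha)\,c\bigr),
 \qquad 0\le\tau\le1 .
\]
These functions satisfy \eqref{iso}. The sections they define stay in the
domain of $\iota_\lambda$: if all $\xi_j\ge0$ this is because $w_\lambda$ is
small near $0$, and otherwise it is because $\mu_0$ is proper. For $\tau=1$
the function vanishes near $0$, as required.

\smallskip
(b) \emph{We standardize $s_\lambda$ near the exceptional orbits.}
Choose a family of radial fields $Y_\lambda$ on $M^\circ$ equal to
$(\iota_\lambda)_*R$ near $\iota_\lambda(0)$. For $\lambda$ near
$\partial D$, take $Y_\lambda=(f_\lambda)_*R$ near $f_\lambda(\B_r)$. Let
$g_\lambda\colon U_\lambda\to M$ be given by \eqref{flow}.

By (a) there is $\kappa_0\in(0,1)$ such that $s_\lambda=g_\lambda\circ o$ on
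$\kappa_0^2\Delta$. Let $\Delta_0$ be the union of $\kappa_0^2\Delta$ and
the set of $\alpha$ for which $o(\alpha)$ is exceptional. It is compact and
star-shaped, and $s_\lambda=g_\lambda\circ o$ on $\Delta_0$ by
Lemma~\ref{rigid}. So $s'_\lambda=g_\lambda^{-1}\circ s_\lambda$ is defined
on a small metric neighborhood of $\Delta_0$ in $\Delta$, which is also
star-shaped. Let $\chi$ now be a cut-off function which equals $1$ near
$\Delta_0$. Using the dilations of $\C^n$, deform $s'_\lambda$ through the
sections
\[
 \alpha\longmapsto\kappa^{-1}s'_\lambda(\kappa^2\alpha),\qquad
 \kappa=1-\tau\chi(\alpha)(1-\kappa_0),\quad 0\le\tau\le1 .
\]
They have the right stabilizers. For $\alpha\in\Delta_0$ and every
$\kappa\in[\kappa_0,1]$ the value is $o(\alpha)$. Hence they stay in
$U_\lambda/T$ if $\chi$ is supported close enough to $\Delta_0$. At $\tau=1$
we obtain $s_\lambda=g_\lambda\circ o$ on a neighborhood of $\Delta_0$.

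\smallskip
(c) \emph{We realize $s_\lambda$ by a flow.}
Off $\Delta_0$ the orbits $s_\lambda(\alpha)$ are ordinary. In the
coordinates of i), $s_\lambda$ is locally a graph $\zeta=b_\lambda(\alpha)$.
Approximate the functions $b_\lambda$ chart by chart, using linear
homotopies. This makes $s_\lambda$ smooth off $\Delta_0$. No change is
needed near $\Delta_0$ or for $\lambda$ near $\partial D$.

In such a chart, a radial field on $W$ plus
$2(db_\lambda)_\alpha(\alpha)\,\partial_\zeta$ is a radial field tangent to
the graph. Tangency is a convex condition, and $Y_\lambda$ satisfies it
wherever $s_\lambda=g_\lambda\circ o$. A partition of unity therefore gives
radial fields $Y'_\lambda$ on $M^\circ$ which are tangent to $s_\lambda$
along all its ordinary orbits. We may take $Y'_\lambda=Y_\lambda$ near
$s_\lambda(\Delta_0)$, and also for $\lambda$ near $\partial D$.

Let $g'_\lambda\colon U'_\lambda\to M$ be given by \eqref{flow} for
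$Y'_\lambda$. Suppose that $o(\alpha)$ is ordinary and $z\in o(\alpha)$.
Then $g'_\lambda(\tau z)\in s_\lambda(\tau^2\alpha)$ for small $\tau$, and by
tangency this persists for $\tau\le1$ as long as the left side is defined.
These orbits form a compact subset of $M^\circ$, so $z\in U'_\lambda$.
Together with Lemma \ref{rigid} this gives
\[
 U'_\lambda\supset Z:=\mu_0^{-1}(\Delta')\cup\bigcup_{\alpha\in\Delta}o(\alpha),
 \qquad g'_\lambda\circ o=s_\lambda .
\]
For $\lambda$ near $\partial D$ we have $g'_\lambda=f_\lambda$ near $\B_r$.

\smallskip
(d) \emph{We squeeze the ball into $U'_\lambda$.}
Let $\psi_t$, $t\ge0$, be the flow of the $\T^n$-invariant vector field
\[
 -\frac12\sum_j\xi_j\Bigl(\prod_{i\ne j,\ \xi_i\ne0}|z_i|^2\Bigr)R_j .
\]
It moves $x=(|z_j|^2)_j$ with velocity $-\bigl(\prod_{\xi_i\ne0}x_i\bigr)\xi$.
So it preserves $\mu_0$ and fixes each $o(\alpha)$. Since $d\ge0$, it maps
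each ball about $0$ into itself. For $\alpha\notin\Delta'$, the part of
$I_\alpha$ with $\sum x_j\le r^2$ contains no terminal point, and the flow
contracts it to the initial point. Thus the nested compact sets
$\psi_t(\B_r)$ have intersection contained in $Z$. Hence there is $t_0$ with
$\psi_{t_0}(\B_r)\subset U'_\lambda$ for all $\lambda$.

Choose a continuous function $t(\lambda)\ge0$ which vanishes on $\partial D$
and equals $t_0$ outside a neighborhood of $\partial D$ on which
$g'_\lambda=f_\lambda$. Then $G_\lambda=g'_\lambda\circ\psi_{t(\lambda)}$ has
the required properties.
\end{proof}

\medskip
\emph{Step 3}: From $\mu$-embeddings to symplectic embeddings, and conclusion.
\medskip

In complexity one, the invariant symplectic forms with a given momentum map
and orientation form a convex set. This observation and its use in Moser's
method are due to Karshon and Tolman \cite[\S3]{KT1}. We need a version
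relative to a ball.

A form is \emph{basic} if it is invariant and its contractions with the
generating vector fields vanish. For a basic one-form $\beta$, define an
invariant function $\rho(\beta)$ by
$\rho(\beta)\,\sigma^n=n\,d\beta\wedge\sigma^{n-1}$. Then
\begin{equation}\label{rho}
 (\sigma+d\beta)^n=(1+\rho(\beta))\,\sigma^n,\qquad
 \rho\bigl(\chi(\mu)\beta\bigr)=\chi(\mu)\rho(\beta)
\end{equation}
for every smooth function $\chi$ on $\mathfrak t^*$. For the first identity,
contract $(d\beta)^j\wedge\sigma^{n-j}$, $j\ge2$, with $n-1$ generating
fields which are independent on a dense set. The result is zero because
orbits are isotropic. For the second, note that for $a\in\mathfrak t$ the
form $d\langle\mu,a\rangle\wedge\beta\wedge\sigma^{n-1}$ is a multiple of
$\beta(a_M)\sigma^n=0$. The product model in i) shows that $\sigma+d\beta$
induces the form $(1+\rho(\beta))\sigma_\alpha$ on the ordinary part of
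$M_\alpha$, where $\sigma_\alpha$ is the reduced form.

\begin{lemma}\label{moser}
Let $r$ be admissible. Let $G_\lambda$, $\lambda\in D$, be a family of
$\mu$-embeddings of a neighborhood of $\B_r$ with $G_\lambda(0)\in F$, which
are symplectic for $\lambda\in\partial D$. Then it can be deformed, through
such families and relative to $\partial D$, to a family whose restriction to
$\B_r$ lies in $\E$.
\end{lemma}

\begin{proof}
The form $\sigma_0-G_\lambda^*\sigma$ is closed and basic, and its radial
primitive is basic. Push this primitive forward and cut it off. We obtain
basic one-forms $\beta_\lambda$ on $M$, zero for $\lambda\in\partial D$,
with $G_\lambda^*(\sigma+d\beta_\lambda)=\sigma_0$ near $\B_r$. Since
$G_\lambda$ preserves orientation, $1+\rho(\beta_\lambda)>0$ on
$G_\lambda(\B_r)$.

We claim that for each $(\lambda,\alpha)$ there is a basic one-form $\gamma$,
supported away from $G_\lambda(\B_r)$, such that
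\begin{equation}\label{pos}
 1+\rho(\beta_\lambda+\gamma)>0\quad\text{on }\mu^{-1}(\alpha).
\end{equation}
For $\alpha\in\Delta'$ we may take $\gamma=0$, by \eqref{onto}. Let
$\alpha\notin\Delta'$.

Consider first an exceptional orbit $O\subset\mu^{-1}(\alpha)$ outside
$G_\lambda(\B_r)$. The functional $\beta\mapsto\rho(\beta)|_O$ is linear and
depends only on the germ of $\beta$ at $O$. If it is zero, the inequality
holds at $O$ automatically. If it is not, we achieve the inequality at $O$
by adding a form supported near $O$. Do this for each such orbit, and call
the resulting form $\beta$. This proves the claim if $M_\alpha$ is a point.

Otherwise, let $S$ be the complement in $M_\alpha$ of the exceptional orbits
and of the image of the ball. That image is empty, a point, or a closed disc
bounded by a smooth circle of ordinary orbits. So $S$ is a connected smooth
surface. The form $\omega=(1+\rho(\beta))\sigma_\alpha$ is positive outside
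a compact subset of $S$. We have $\int_{M_\alpha}d\beta=0$ by Stokes'
theorem. The exceptional orbits contribute nothing here, because in the
local model the fiber is a cone, and the integrals of $\beta$ over its
shrinking links tend to zero. Hence
\[
 \int_S\omega=
 \begin{cases}
 \area(M_\alpha)-(r^2-|o(\alpha)|^2)/d,&\alpha\in\Delta\setminus\Delta',\\
 \area(M_\alpha),&\alpha\notin\Delta .
 \end{cases}
\]
This is positive, by (A1) in the first case.

Take a compactly supported cut-off function $\chi$ on $S$ which equals $1$
on a large compact set. Then for a suitable constant $a>0$ the form
$(1-\chi)\omega+a\chi\sigma_\alpha$ is positive and has the same integral as
$\omega$. Since $S$ is connected, this form equals $\omega+db$ for a
compactly supported one-form $b$. Using the charts $W\times\C$ and a
partition of unity, extend $b$ to a basic form supported away from
$G_\lambda(\B_r)$ and from the exceptional orbits. Adding it to $\beta$
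proves the claim.

The form $\gamma$ chosen for $(\lambda,\alpha)$ also works for all nearby
pairs. For $\lambda\in\partial D$ take $\gamma=0$, and for the other
$\lambda$ use neighborhoods disjoint from $\partial D$. With a subordinate
partition of unity $\chi_i$ on $D\times\mu(M)$, put
\[
 \beta'_\lambda=\beta_\lambda+\sum_i\chi_i(\lambda,\mu)\,\gamma_i .
\]
By \eqref{rho} and \eqref{pos}, $1+\rho(\beta'_\lambda)>0$ on $M$. Therefore
$\sigma+t\,d\beta'_\lambda$ is symplectic for $0\le t\le1$. Moser's isotopy
$\phi_{\lambda,t}$ satisfies
$\phi_{\lambda,t}^*(\sigma+t\,d\beta'_\lambda)=\sigma$. It is equivariant,
it preserves $\mu$ because $\beta'_\lambda$ is basic, and it is the identity
for $\lambda\in\partial D$. The required deformation is
$\phi_{\lambda,t}^{-1}\circ G_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nec} we may assume that $r$ is admissible.

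Suppose first that $\xi$ is not of the form $e_i-e_j$. Let
$s\colon D\to\Gamma$ be a map whose restriction to $\partial D$ is lifted to
$\E/\T^n$. We must extend the lift over $D$, up to a homotopy of $s$ relative
to $\partial D$. We may assume that the lift $[f_\lambda]$ is given on a
collar of $\partial D$.

By iii), the bundle $\Fr/\T^n\to F$ has contractible fibers. So
$\lambda\mapsto[df_\lambda(0)]$ extends to a map $D\to\Fr/\T^n$ covering
$\lambda\mapsto s_\lambda(0)$. Lift this map to frames $A_\lambda\in\Fr$,
and choose the representatives $f_\lambda$ with $df_\lambda(0)=A_\lambda$.
The equivariant Darboux theorem gives a family of equivariant symplectic
embeddings $j_\lambda$ of a small ball with $dj_\lambda(0)=A_\lambda$. As in
\cite{P}, Alexander's trick
\[
 z\longmapsto j_\lambda\bigl(\tau^{-1}(j_\lambda^{-1}\circ f_\lambda)(\tau z)\bigr),
 \qquad0\le\tau\le1,
\]
joins $j_\lambda$ to $f_\lambda$ on a small ball. Letting $\tau$ vary across
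the collar gives a family $\iota_\lambda$ as in Lemma \ref{smooth}. Lemmas
\ref{smooth} and \ref{moser} now give the extension. Thus
$\E/\T^n\to\Gamma$ is a weak equivalence.

The map $\E\to\Fr\times_F\Gamma$, $f\mapsto(df(0),f\circ o)$, is a map of
principal $\T^n$-bundles which induces a weak equivalence of the bases. It
is therefore a weak equivalence, and $\Fr$ retracts fiberwise onto the
unitary frames.

Suppose now that $\xi=e_i-e_j$. Then $\Delta'=\Delta$ and
$\B_r=\mu_0^{-1}(\Delta)$. Lemmas \ref{rigid} and \ref{moser} show that
$\E\ne\emptyset$. By \eqref{onto}, all its elements have image
$\mu^{-1}(\Delta)$. So $\E$ is homeomorphic to the group of equivariant
symplectomorphisms of $\B_r$. These preserve $|z|^2$, which is a component
of $\mu_0$. Alexander's trick therefore retracts the group onto
$\mathrm U(2)\times\T^{n-2}$. In the description \eqref{iso} we now have
$L_0=L_\infty=\emptyset$, so $\Gamma$ is the space of all maps from the
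convex set $\Delta^+$ to $\CP^1$. The map in the theorem identifies
$(\mathrm U(2)\times\T^{n-2})/\T^n$ with the constant maps, and so it is a
weak equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{toric}]
The inequalities are necessary, because an embedding extends to a larger
ball. Assume that they hold. Here $\xi=e_n$ and $\Delta'=\emptyset$. The
area of $M_\alpha$ is the length of the vertical segment of $P$ over
$\alpha$, which is a concave function of $\alpha$. It equals $\ell>r^2$ at
$0$, and it is positive at $r^2e_i$ because $r^2<h_i$. So it exceeds
$r^2-\sum\alpha_i$ on $\Delta$, and $r$ is admissible.

The quotient $M/T$ is $P\times S^1$ with the circles collapsed over the
non-vertical facets. Over $\Delta$ it is therefore $\Delta\times S^2$. A
vertical facet other than the $\{x_i=0\}$ is defined by an affine function
of $\alpha$ which is positive at $0$ and nonnegative at each $h_ie_i$. This
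function is positive on $\Delta$. Hence every orbit over $\alpha\in\Delta$
has stabilizer $H_\alpha$, except for the poles of order at least $2$, whose
stabilizers are larger. This identifies $\Gamma$ with the stated space of
maps, which contains the constant maps to the equator.
\end{proof}

\section{The partially equivariant case for toric manifolds}

Let $M$ be a toric $2n$-manifold, and let $T$ be a subtorus of dimension
$n-k$, where $1\le k<n$. Identify $T$ with $\T^{n-k}$, and let it rotate the
last $n-k$ coordinates of $\C^n$. Let $C$ be a component of $M^T$ with this
isotropy representation, so that $\dim C=2k$. Let $\E$ be the space of
equivariant symplectic embeddings of $\B_r$ with center in $C$. Restriction
to the fixed ball gives a map
\[
 \res\colon\E/T\longrightarrow\Emb(\B^{2k}_r,C).
\]

Pelayo \cite[Question 3.1 and Conjecture 3.1]{P} assumes that every
component of $M^T$ has a \emph{Darboux--Weinstein neighborhood of radius
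$r$}, that is, an invariant neighborhood which fibers over it with standard
closed balls of radius $r$ as fibers. He conjectures that, up to
reparametrization, the equivariant embeddings are then equivalent to the
embeddings into the fixed set, with inverse given by a canonical extension.
Following his explanation, we take this to mean that $\res$ is an
equivalence.

\begin{theorem}\label{conj}
\begin{enumerate}
\item[\textup{(1)}] If $k=1$ and $C$ has a Darboux--Weinstein neighborhood
of radius $r$, then $\res$ is a weak homotopy equivalence.
\item[\textup{(2)}] For all $n>k\ge2$ there are $M$, $T$, $C$ and $r$ such
that every component of $M^T$ has a Darboux--Weinstein neighborhood of
radius $r$, but some map $S^3\to\Emb(\B_r^{2k},C)$ is not homotopic to any
map which factors through $\res$. So $\res$ is not a weak equivalence, and
it has no section up to homotopy.
\end{enumerate}
\end{theorem}

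Part (2) is a statement about the map $\res$. We do not determine the
abstract homotopy type of $\E$ for $k\ge2$.

\begin{proof}[Proof of \textup{(1)}]
The neighborhood contains $\mu^{-1}(\alpha)$ when $\sum\alpha_i<r^2$,
because it meets this fiber in a nonempty open and closed subset. Since it
is compact and $\mu$ is open onto its image, it equals $\mu^{-1}(\Delta)$.
So all orbits over $\alpha\in\Delta$ have stabilizer $H_\alpha$. It follows
that $r^2<h_i$ for all $i$, and that $K_\pm=\emptyset$.

By Proposition \ref{toric}, $\E$ is nonempty exactly when $r^2<\area(C)$,
and then the center map $\E/\T^n\to C$ is a weak equivalence. The same holds
for $\Emb(\B^2_r,C)/S^1\to C$, which is the case $n=1$ of Theorem
\ref{main}. Thus $\res$ is a map of principal circle bundles over a weak
equivalence.
\end{proof}

We now describe the examples for (2). Let $V$ be the toric surface with
polygon
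\[
 \{x\ge0,\ \ 0\le y\le1,\ \ x+y\le3/2\},
\]
a blow-up of $\CP^2$. The circle with momentum map $y$ fixes a line $\Sigma$
of area $3/2$ and the exceptional sphere $\Sigma'$, and acts freely
elsewhere. Let $S^2$ have area $1$. Put $M=V\times(S^2)^{n-2}$, and let $T$
be the product of this circle and the rotations of the last $n-k-1$ spheres.
Fix $r$ with
\[
 1/2<r^2<1 .
\]
The momentum image of $T$ is the unit cube. The preimages of its corner
simplices of size $r^2$ are Darboux--Weinstein neighborhoods of radius $r$
of the components of $M^T$.

Set $N=V\times(S^2)^{k-1}$, placed in $M$ at the minima of the other
spheres. The fixed components of the circle in $N$ are
$C=\Sigma\times(S^2)^{k-1}$ and $C'=\Sigma'\times(S^2)^{k-1}$. Every element
of $\E$ restricts to an $S^1$-equivariant embedding $\B_r^{2k+2}\to N$. Let
$\Phi$ be the class of the first $S^2$ factor, and let $A=[\Sigma]-\Phi$.
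Then
\[
 \sigma(A)=\tfrac12,\qquad c_1(TC)(A)=0,\qquad A\cdot C=1,\qquad A\cdot C'=0 .
\]
All periods of $\sigma$ lie in $\frac12\Z$. So holomorphic spheres in class
$A$ are simple and cannot bubble. We use the standard theory of such spheres
from \cite[Chapters 2--4]{MS}.

Let $f\colon S^3\to\Emb(\B_r^{2k},C)$ be a smooth family, and let
$p\colon D^4\to C$ extend $\lambda\mapsto f_\lambda(0)$. Choose tame almost
complex structures $J_\lambda$ on $C$, $\lambda\in D^4$, such that
$f_\lambda$ is holomorphic for $\lambda\in S^3$. Let $\M_C$ be the space of
pairs $(\lambda,u)$, where $u\colon\CP^1\to C$ is $J_\lambda$-holomorphic of
class $A$ and $u(0)=p_\lambda$, modulo reparametrizations fixing $0$. It is
compact and has expected dimension $0$. It has no points over $S^3$, because
a nonconstant closed curve through the center of a holomorphic standard ball
has area at least $r^2>1/2$. For generic $J_\lambda$, put
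\[
 \nu(f,p)=\#\M_C\bmod2 .
\]
By the usual cobordism argument, this depends only on the homotopy class of
the pair $(f,p)$. It is a parametrized Gromov--Witten invariant of the kind
studied in \cite{Bu,LO}.

\begin{lemma}\label{vanish}
If $f$ is the restriction of a smooth family of $S^1$-equivariant symplectic
embeddings $\B_r^{2k+2}\to N$, then $\nu(f,p)=0$ for every $p$.
\end{lemma}

\begin{proof}
Choose invariant tame structures $J_\lambda$ on $N$, $\lambda\in D^4$, which
make the equivariant embeddings holomorphic for $\lambda\in S^3$. Then $C$
and $C'$ are complex hypersurfaces. After an invariant perturbation we may
assume that $\M_C$ is regular. Let $\M_N\supset\M_C$ be the corresponding
space of spheres in $N$. It is compact, has no points over $S^3$, has
expected dimension $2$, and carries a circle action which fixes $\M_C$.

\emph{The action is free off $\M_C$.} Let $u$ not be contained in $C$. By
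positivity of intersections, $u$ misses $C'$ and meets $C$ only at $z=0$. If
its stabilizer were nontrivial, we would have $\theta u=u\circ\varphi$ with
$\theta\ne1$ and $\varphi$ of finite order. Then $\varphi$ has a fixed point
$z\ne0$, and $u(z)$ is fixed by $\theta$. So $u(z)\in C\cup C'$, a
contradiction.

\emph{The points of $\M_C$ are regular in $\M_N$.} By equivariance, the
linearized operator splits into a tangential part and a normal part. The
tangential part includes the variation of $\lambda$ and is onto. The normal
part is a Cauchy--Riemann operator on a line bundle of degree $1$ over
$\CP^1$, restricted to the sections vanishing at $0$. It is also onto.

\emph{The other points can be made regular by an invariant perturbation.}
For $u$ not contained in $C$, consider the induced proper map
\[
 v\colon\CP^1\setminus\{0\}\to\bigl(N\setminus(C\cup C')\bigr)/S^1 .
\]
Where $u$ is immersed, the normal component of the generator of the action
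solves a linear Cauchy--Riemann equation. It is not identically zero, since
the image of $u$ is not invariant. So $v$ is an immersion off a countable
set.

Suppose that $v(D_1)\subset v(D_2)$ for two disjoint closed discs on which
$v$ is an embedding. Then $u(z)=\theta(z)u(z')$ for $z\in D_1$, where
$z'\in D_2$ and $\theta\colon D_1\to S^1$ is continuous. Some level set of
$\theta$ is uncountable. This is impossible, because a simple curve has only
countably many double points, and two distinct simple curves have only
countably many intersections. So for all such discs the closed set
$D_1\cap v^{-1}(v(D_2))$ is nowhere dense. By Baire's theorem, $v$ has an
immersed point $z$ with $v^{-1}(v(z))=\{z\}$. By properness, such points
form an open set.

Invariant perturbations of $J_\lambda$ supported near the orbit of $u(z)$
can therefore be prescribed freely along $u$ near $z$, and they vanish along
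the rest of $u$. This is the property used in the transversality argument of
\cite[\S\S3.2, 3.4]{MS}. So a generic invariant perturbation, fixed along
$C$ and over $S^3$, makes $\M_N$ regular.

Now $\M_N$ is a closed surface with a circle action which is free outside
the finite fixed set $\M_C$. The quotient is a compact one-manifold with
boundary $\M_C$. Hence $\#\M_C$ is even.
\end{proof}

For $k=2$, Lalonde and Pinsonnault \cite{LP} discovered that the embedding
space acquires a new class in $\pi_3$ in this range of radii. We construct a
family directly, in order to evaluate $\nu$. The passage from K\"ahler forms
on a blow-up to symplectic balls is an idea of McDuff and Polterovich
\cite{MP}.

\begin{lemma}\label{exist}
There is a pair $(f,p)$ with $\nu(f,p)=1$.
\end{lemma}

\begin{proof}
Assume first that $k=2$, so that $C=\Sigma\times S^2$. Consider the
classical family
\[
 X_s=\{x_0^2y_1-x_1^2y_0+s\,x_0x_1y_2=0\}\subset\CP^1\times\CP^2,\qquad s\in\C .
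\]
For $s\ne0$ we have $X_s\cong\CP^1\times\CP^1$. The surface $X_0$ is the
second Hirzebruch surface, with $(-2)$-curve $S=\CP^1\times\{[0:0:1]\}$. With
a suitable K\"ahler form it is symplectomorphic to $C$, in such a way that
$[S]=A$ and the fiber class is $\Phi$.

Take holomorphic coordinates $(s,z_1,z_2)$ on the total space, centered at a
point $q\in S$, in which $S=\{s=z_2=0\}$. For $\lambda=(s,t)$ in a small
ball $D^4\subset\C^2$, mark the point $(s,0,t)$ of $X_s$. Trivialize this
family smoothly so that $z=(z_1,z_2-t)$ becomes a fixed chart at $q$. We
obtain integrable $\sigma$-tame structures $J_\lambda$ on $C$, all standard
in this chart.

The only curve of class $A$ through $q$ is $S$, and it occurs only at
$\lambda=0$. The normal bundle of $S$ in the total space of the $X_s$ is the
kernel of the map $\mathcal O^3\to\mathcal O(2)$ given by
$(x_0^2,-x_1^2,x_0x_1)$. This kernel is $\mathcal O(-1)^2$, so $S$ is a
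regular isolated solution of the problem with parameter $s$. The parameter
$t$ cuts out the point condition transversally. So the moduli space consists
of one regular point.

It remains to find the balls. Fix $r^2<a<b<1$ and $\lambda\ne0$. The blow-up
of $(C,J_\lambda)$ at $q$ is a toric surface. Let $E$ be its exceptional
class. Its invariant curves have classes among
\[
 E,\quad \Phi,\quad \Phi-E,\quad A,\quad A+\Phi,\quad A+\Phi-E,\quad A+2\Phi-E .
\]
The class $[\sigma]-b\,\mathrm{PD}(E)$ is positive on all of them, so it
contains a K\"ahler form $\omega$. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.
On a punctured coordinate ball about $q$ we have $\omega=dd^cu$, with
$u=b\log|z|^2+O(1)$.

Choose a smooth strictly plurisubharmonic function $v$ on $\C^2$ which equals
$|z|^2$ near $\B^4_r$ and is $a\log|z|^2+O(1)$ at infinity. Since $a>r^2$, a
suitable convex function of $\log|z|^2$ will do. Put
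\[
 v_\delta(z)=v(z/\delta)+a\log\delta^2-c .
\]
For a large constant $c$, independent of small $\delta$, we have
$v_\delta<u-1$ near the boundary of the coordinate ball. Since $b>a$, we
also have $v_\delta>u+1$ on $\B^4_{\delta r}$ for small $\delta$. Replace
$u$ by the regularized maximum of $u$ and $v_\delta$. The result is a
K\"ahler form on $C$ in the class $[\sigma]$ which equals
$\delta^{-2}\sigma_0$ on $\B^4_{\delta r}$. It agrees with $\omega$ outside
the chart. So it tames $J_{\lambda'}$ for all $\lambda'$ in a neighborhood
of $\lambda$ which does not depend on $\delta$.

By compactness of $S^3$ we can choose a common $\delta$ and patch these
forms by a partition of unity in $\lambda$. We then interpolate to $\sigma$
in a collar of $S^3$. This gives closed forms $\sigma_\lambda$,
$\lambda\in D^4$, in the class $[\sigma]$, which tame $J_\lambda$ and which
equal $\delta^{-2}\sigma_0$ on $\B^4_{\delta r}$ for $\lambda\in S^3$. Since
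$\sigma$ also tames $J_\lambda$, Moser's method gives diffeomorphisms
$\phi_\lambda$ with $\phi_\lambda^*\sigma_\lambda=\sigma$. Put
\[
 f_\lambda(z)=\phi_\lambda^{-1}(\delta z)\quad(\lambda\in S^3),\qquad
 p_\lambda=\phi_\lambda^{-1}(q)\quad(\lambda\in D^4).
\]
Computing with the structures $\phi_\lambda^*J_\lambda$ gives $\nu(f,p)=1$.

Now let $k>2$. Since $r^2<1$, there is a symplectic embedding
$\B_r^{2k-4}\to(S^2)^{k-2}$. Take its product with $f_\lambda$, restrict to
$\B_r^{2k}\subset\B^4_r\times\B_r^{2k-4}$, and use product almost complex
structures. Curves of class $A$ are constant in the new factor. In the new
directions, the linearized operator on sections vanishing at $0$ is an
isomorphism. So the count is again $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}\,\textup{(2)}]
Take $(f,p)$ from Lemma \ref{exist}. Suppose that $f$ is homotopic to
$f'=\res\circ\hat f$ for some $\hat f\colon S^3\to\E/T$. Principal torus
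bundles over $S^3$ are trivial, so $\hat f$ lifts to $\E$. By approximation
and Moser's method we may take all the families to be smooth. Adjoining to
$p$ the centers of the homotopy gives a pair $(f',p')$ homotopic to $(f,p)$.
Then $\nu(f',p')=1$, which contradicts Lemma \ref{vanish}.
\end{proof}

\end{document}
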